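\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sech}{\operatorname{sech}}
\allowdisplaybreaks

\begin{document}

\title[Singular Liouville systems]{Symmetry and symmetry breaking for singular Liouville systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 35J47, 35B06, 35B32}
\thanks{{\em Key words and phrases.} Liouville systems; Singular source; Non-degeneracy; Symmetry breaking; Spectral flow}

\begin{abstract}
We study finite-mass solutions of the singular Liouville system
\[
-\Delta u_i=\sum_{j=1}^N a_{ij}|x|^{\beta_j}e^{u_j}\quad\mbox{in }\R^2,
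\]
where $A=(a_{ij})$ is symmetric, nonnegative, irreducible and invertible, with positive diagonal. For a single equation, all solutions are radial unless the exponent is an even integer. We prove that this fails for systems. For a common exponent $\beta$, the radial solutions are non-degenerate for every $\beta\notin2\mathbb Z$ if and only if $A$ is negative semidefinite on $\{\sum_i\zeta_i=0\}$. For every other matrix, nonradial solutions exist for all large $\beta$. We also settle the symmetry problem for small exponents when all entries of $A$ are positive, with no restriction on the masses: for a small nonzero exponent vector, all solutions are radial if and only if no two exponents have opposite signs. If an entry of $A$ vanishes, symmetry breaks for all small positive exponents.
\end{abstract}

\maketitle

\section{{\bfseries Introduction}}

\subsection{Motivation}
We start from the singular Liouville equation
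\begin{equation}\label{scalar}
-\Delta u=|x|^\beta e^u\quad\mbox{in }\R^2,\qquad \int_{\R^2}|x|^\beta e^u\dd x<\infty,\qquad\beta>-2.
\end{equation}
Its solutions were classified by Chen and Li \cite{CL91} for $\beta=0$ and by Prajapat and Tarantello \cite{PT01} in general. If $\beta$ is not an even integer, they are all radial, although the method of moving planes does not apply when $\beta>0$. For even $\beta$, the linearized equation was studied by del Pino, Esposito and Musso \cite{DEM12}.

The version of \eqref{scalar} for $N\geq2$ interacting species is the singular Liouville system
\begin{equation}\label{sys}
-\Delta u_i=\sum_{j\in I}a_{ij}|x|^{\beta_j}e^{u_j}\quad\mbox{in }\R^2,\qquad
\sigma_i:=\frac1{2\pi}\int_{\R^2}|x|^{\beta_i}e^{u_i}\dd x<\infty,
\end{equation}
where $i\in I=\{1,\dots,N\}$ and $\beta_i>-2$. Solutions are continuous and satisfy \eqref{sys} in the sense of distributions. Unless a center is specified, ``radial'' refers to the origin. We put $\gamma_i=1+\beta_i/2$, so that \eqref{sys} is invariant under the dilations $u_i(\lambda x)+2\gamma_i\log\lambda$. The standard assumption on the coupling is
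\begin{equation}\tag{H}\label{H}
A=(a_{ij})\mbox{ is symmetric, entrywise nonnegative, irreducible and invertible.}
\end{equation}
For $\beta=0$, symmetry about a common center is due to Chanillo and Kiessling \cite{CK95} and Chipot, Shafrir and Wolansky \cite{CSW97}. Uniqueness and non-degeneracy are due to Lin and Zhang \cite{LZ10,LZ13}. In the singular case, Lin and Zhang proved the following (see also \cite[Sections 1 and 2]{CLZ26} for these statements).

\vskip0.2cm
\noindent{\bf Theorem A.} \cite{LZ14} {\it Assume \eqref{H}.
\begin{itemize}
\item[(a)] For every solution, $(A\sigma)_i>2\gamma_i$ and
\[
u_i(x)=C_i+\frac1{2\pi}\sum_ja_{ij}\int_{\R^2}\log\frac{1+|y|}{|x-y|}\,|y|^{\beta_j}e^{u_j(y)}\dd y.
\]
Near infinity, $u_i+(A\sigma)_i\log|x|$ is bounded and its gradient is $O(|x|^{-1-\delta})$ for some $\delta>0$.
\item[(b)] Put $\Lambda_J(\sigma)=4\sum_{i\in J}\gamma_i\sigma_i-\sum_{i,j\in J}a_{ij}\sigma_i\sigma_j$. The masses of radial solutions form the set
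\[
\Gamma_\beta=\{\sigma\in(0,\infty)^N:\ \Lambda_I(\sigma)=0,\ \Lambda_J(\sigma)>0\mbox{ for }\emptyset\ne J\subsetneq I\},
\]
and they determine the radial solution up to dilation.
\item[(c)] If $\beta\neq0$ and all $\beta_i\leq0$, then every solution is radial.
\item[(d)] At a radial solution $U$, every bounded radial solution of
\begin{equation}\label{lin}
-\Delta\phi_i=\sum_ja_{ij}|x|^{\beta_j}e^{U_j}\phi_j\quad\mbox{in }\R^2
\end{equation}
is a multiple of $Z_0=(x\cdot\nabla U_i+2\gamma_i)_{i\in I}$. If all $\beta_i<0$, there is no other bounded solution.
\end{itemize}}
\vskip0.2cm

Symmetry and non-degeneracy were left open when some exponent is positive. The proof of \cite{PT01} is specific to one equation. Moreover, \eqref{sys} does not in general have the integrable structure that underlies the classification for the Toda system \cite{LWY12}. The best result so far is the recent theorem of Cheng, Li and Zhang, which follows related work on the singular $Q$-curvature equation \cite{LLWY26}.

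\vskip0.2cm
\noindent{\bf Theorem B.} \cite{CLZ26} {\it Assume \eqref{H} and let $K\subset\Gamma_0$ be compact. There are $\varepsilon,\delta>0$, depending on $A$ and $K$, such that every solution with $\beta\in[0,\varepsilon)^N\setminus\{0\}$ and $\operatorname{dist}(\sigma,K)<\delta$ is radial, and the bounded solutions of \eqref{lin} are the multiples of $Z_0$.}
\vskip0.2cm

They obtain the same conclusion for small exponents of mixed signs under an additional integral condition. In the other direction, the only nonradial solutions under \eqref{H} that we know of come from solutions with $\beta=0$ by a conformal change of variables, and their exponents form a null set. The nonradial branches of Battaglia, Gladiali and Grossi \cite{BGG17} concern regular systems with negative off-diagonal coupling.

Two questions therefore remain. Does the Prajapat--Tarantello theorem extend to \eqref{sys}? For small exponents, are the restrictions on the masses and on the signs in Theorem B needed?

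\subsection{Problem setup and main results}
We call a radial solution {\em non-degenerate} if every bounded solution of \eqref{lin} is a multiple of $Z_0$. We first consider a {\em common exponent} $\beta_1=\dots=\beta_N=\beta$, and write $\gamma=1+\beta/2$. The behavior of the system is then governed by the condition
\begin{equation}\tag{C}\label{C}
\langle\zeta,A\zeta\rangle\leq0\quad\mbox{for all }\zeta\in\R^N\mbox{ with }\sum_i\zeta_i=0.
\end{equation}
For $N=2$ it reads $a_{11}+a_{22}\leq2a_{12}$.

\begin{theorem}\label{thmnd}
Assume \eqref{H} and \eqref{C}, and let $U$ be a radial solution of \eqref{sys} with a common exponent $\beta>-2$. If $\beta\notin2\mathbb Z$, then $U$ is non-degenerate. If $\beta=2k-2$ with an integer $k\geq1$, then the bounded solutions of \eqref{lin} are spanned by
\[
Z_0,\qquad r^{1-k}U'(r)\cos k\theta,\qquad r^{1-k}U'(r)\sin k\theta .
\]
\end{theorem}

For the remaining results we assume
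\begin{equation}\tag{H$_+$}\label{Hp}
A\mbox{ satisfies \eqref{H}, and }a_{ii}>0\mbox{ for all }i\in I.
\end{equation}
Our first main result shows that \eqref{C} is optimal, and answers the first question in the negative.

\begin{theorem}\label{thmsb}
Assume \eqref{Hp}, and suppose that \eqref{C} fails. Then there is $\beta_0=\beta_0(A)$ such that, for every common exponent $\beta>\beta_0$, system \eqref{sys} has a nonradial solution and a degenerate radial solution.
\end{theorem}

For two components the proof gives explicit ranges.

\begin{corollary}\label{cor}
Let $N=2$, $a_{11}=a_{22}=1$ and $a_{12}=a\in(0,1)$, and put
\[
s(a)=\frac12\left(\sqrt{\frac{9-7a}{1+a}}-1\right).
\]
Suppose that $(1-2a)\gamma<k<s(a)\gamma$ for some integer $k\geq1$, and that $s(a)\gamma\neq2$. Then \eqref{sys} with common exponent $\beta=2\gamma-2$ has a nonradial solution.
\end{corollary}

\begin{remark}\rm
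The function $s$ decreases from $1$ to $0$, and $s(a)>1-2a$. Hence every $\beta>0$ is covered by some $a$. For $a\leq1/4$, the range given by $k=1$ is
\[
\frac{2}{s(a)}-2<\beta<\frac{4a}{1-2a},\qquad\mbox{where }\ \frac2{s(a)}-2=\frac83a+O(a^2).
\]
In particular, no interval of positive exponents gives symmetry for all matrices.
\end{remark}

Our second main result answers the second question. Here the exponents may differ.

\begin{theorem}\label{thmsmall}
Assume \eqref{Hp}. There is $\varepsilon=\varepsilon(A)>0$ with the following properties.
\begin{itemize}
\item[(i)] Suppose that all entries of $A$ are positive, and let $\beta\in(-\varepsilon,\varepsilon)^N\setminus\{0\}$. Then all solutions of \eqref{sys} are radial if and only if either all $\beta_i\geq0$ or all $\beta_i\leq0$.
\item[(ii)] Suppose that some entry of $A$ is zero. Then \eqref{sys} has a nonradial solution for every $\beta\in(0,\varepsilon)^N$.
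\end{itemize}
\end{theorem}

By Theorem A(b), part (i) classifies all solutions with small nonnegative exponents: up to dilation they correspond bijectively to the points of $\Gamma_\beta$. Part (ii) shows that the compact set in Theorem B cannot be dropped for any other matrix satisfying \eqref{Hp}.

Our proof does not give the optimal $\varepsilon(A)$. We also do not decide whether, under \eqref{C}, all solutions are radial for every common exponent $\beta\notin2\mathbb Z$. Theorem \ref{thmnd} is the linearized form of that statement.

\begin{remark}\rm
Symmetry breaking is detected through the angular modes of the linearized operator, after a power change of the radial variable. This is the approach of Felli and Schneider \cite{FS03} and of Gladiali, Grossi and Neves \cite{GGN13}. In those papers the radial solution is explicit, while here it is not. We use instead the Jacobi fields \eqref{psi}, which exist at every radial solution and for every frequency. They give a first order constraint in the proof of Theorem \ref{thmnd}. There we eliminate one unknown, much as one forms gauge-invariant variables in cosmological perturbation theory. In the other proofs the same fields serve as barriers which control all outer scales at once. The idea of combining compactness with the translation identity \eqref{KW} is taken from \cite{CLZ26}. The barriers and Lemma \ref{lemrad} allow us to use it when compactness fails.
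\end{remark}

\subsection{Structure of this paper}
In Section \ref{secrad} we define the angular index of a radial solution and compute it in several regimes. Section \ref{secsb} contains the proof of Theorem \ref{thmnd}, a bifurcation criterion, and the proofs of Theorem \ref{thmsb} and Corollary \ref{cor}. Theorem \ref{thmsmall} is proved in Section \ref{secsym}.

Products and inequalities between vectors are understood componentwise. A scalar added to a vector is added to each component.

\section{{\bfseries Radial solutions and their angular index}}\label{secrad}

For a radial solution $U$ we set
\[
t=\log r,\qquad q_i(t)=r^{2\gamma_i}e^{U_i(r)},\qquad M(t)=\int_{-\infty}^tq,\qquad m=AM,
\]
and we also refer to $q$ as the solution. Then $m=-rU'(r)$, $\sigma=M(\infty)$, and
\begin{equation}\label{ode}
q'=q(2\gamma-m),\qquad m'=Aq.
\end{equation}
By Theorem A(a), $q$ decays exponentially at both ends. The coefficient of $\cos\kappa\theta$ or $\sin\kappa\theta$ in a solution of \eqref{lin} satisfies
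\begin{equation}\label{mode}
\phi''-\kappa^2\phi+A(q\phi)=0\quad\mbox{in }\R.
\end{equation}
We consider this equation for real $\kappa$. It always has the solution
\begin{equation}\label{psi}
\psi_\kappa=e^{-\kappa t}(m-2\gamma+2\kappa),
\end{equation}
because $\psi_\kappa''-\kappa^2\psi_\kappa=e^{-\kappa t}A(q'-2\kappa q)=-A(q\psi_\kappa)$.

In the rest of this section we assume \eqref{Hp}. For $J\subset I$, the {\em subsystem} $J$ is \eqref{sys} with all indices restricted to $J$.

\begin{lemma}\label{lemfam}
For every $c\in\R^N$ there is a unique radial solution $q^c$ with $U(0)=c$. It satisfies $M_i\leq4\gamma_i/a_{ii}$, $q_i\leq2\gamma_i^2/a_{ii}$ and $m(\infty)>2\gamma$. Locally uniformly in $(c,\beta)$ we have $q^c\leq Ce^{-\delta|t|}$, and $q^c$ depends continuously on $(c,\beta)$ in $L^\infty(\R)$. The same holds for every subsystem.
\end{lemma}

\begin{proof}
The function $v=U-c$ solves the Volterra equation
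\begin{equation}\label{volt}
v_i(r)=-\sum_ja_{ij}e^{c_j}\int_0^r\log\frac r\tau\;\tau^{1+\beta_j}e^{v_j(\tau)}\dd\tau .
\end{equation}
Since $v\leq0$, its unique solution is global. On bounded intervals it depends continuously on $\beta$ and on the coefficients $e^{c_j}\in[0,\infty)$. By \eqref{ode}, $q_i'\leq M_i'(2\gamma_i-a_{ii}M_i)$, so
\[
0<q_i\leq2\gamma_iM_i-\tfrac12a_{ii}M_i^2 .
\]
This gives the two upper bounds. Since $q_i$ is integrable and $\log q_i$ is concave, $(\log q_i)'=2\gamma_i-m_i$ is negative at some point. This persists for nearby $(c,\beta)$, and concavity gives the remaining assertions.
\end{proof}

For $\kappa>0$ let $G_\kappa$ denote convolution with $e^{-\kappa|t|}/(2\kappa)$, and define
\[
T_\kappa=\sqrt q\,AG_\kappa\sqrt q\quad\mbox{on }L^2(\R;\R^N).
\]
This operator is compact and self-adjoint, and it is norm continuous in $(c,\beta,\kappa)$. A bounded $\phi$ solves \eqref{mode} exactly when $\phi=G_\kappa A(q\phi)$. Such solutions correspond, through $\phi\mapsto\sqrt q\phi$, to the fixed vectors of $T_\kappa$. We say that $\kappa$ is {\em regular} for $q$ if $1$ is not an eigenvalue of $T_\kappa$. We denote by $\ind(q,\kappa)$ the number of eigenvalues larger than $1$, counted with multiplicity. The same definitions apply to subsystems.

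For a common exponent, the change of variable $r\mapsto r^\gamma$ maps a radial solution $q$ with exponent $0$ to the solution $q_\gamma(t)=\gamma^2q(\gamma t)$ with exponent $\beta$. Then
\begin{equation}\label{scal}
\ind(q_\gamma,\kappa)=\ind(q,\kappa/\gamma),
\end{equation}
and regular values correspond in the same way.

We will use one explicit family. Suppose that $\gamma_j=\gamma$ on $J$, and that $p\in(0,\infty)^J$ satisfies $\sum_{j\in J}a_{ij}p_j=1$ for $i\in J$. Then
\begin{equation}\label{bub}
q=2\gamma^2\sech^2(\gamma t)\,p,\qquad\sigma=4\gamma p,
\end{equation}
solves the subsystem $J$. Its operator $T_\kappa$ is the direct sum of the Birman--Schwinger operators of the potentials $2d\gamma^2\sech^2\gamma t$, where $d$ runs over the eigenvalues of $(\sqrt{p_i}a_{ij}\sqrt{p_j})$. For $0<d\leq1$, the P\"oschl--Teller operator $-\partial_t^2-2d\gamma^2\sech^2\gamma t$ has exactly one negative eigenvalue, namely
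\begin{equation}\label{PT}
-s^2\gamma^2,\qquad\mbox{where }s>0,\quad s(s+1)=2d.
\end{equation}
So this summand contributes $1$ to the index for $\kappa<s\gamma$ and $0$ for $\kappa>s\gamma$, and it has the eigenvalue $1$ only for $\kappa=s\gamma$. For $J=\{j\}$ we have $p_j=1/a_{jj}$ and $d=s=1$. We call this solution the {\em $j$-th bubble}.

\begin{lemma}\label{lemtop}
For a radial solution of \eqref{sys}, $\|T_\kappa\|$ is a simple eigenvalue and is strictly decreasing in $\kappa$. For a common exponent, $\|T_\gamma\|=1$. If all $\beta_i>0$, then $\|T_1\|>1$.
\end{lemma}

\begin{proof}
The kernel of $T_\kappa$ is nonnegative and irreducible, and its nonzero entries decrease strictly in $\kappa$. The first assertion follows from the Perron--Frobenius theorem. For a common exponent, $\psi_\gamma=e^{-\gamma t}m$ is positive and bounded, so $\|T_\gamma\|=1$. If all $\beta_i>0$, the function $\phi=e^{-t}m=\psi_1+\beta e^{-t}$ is positive and bounded. It satisfies $\phi=G_1A(q\psi_1)<G_1A(q\phi)$, and hence $\|T_1\|>1$.
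\end{proof}

The next lemma transfers the index from a subsystem to the full system.

\begin{lemma}\label{lemext}
Let $q^J$ be a radial solution of a subsystem $J$, with masses $\sigma_j$. Put
\[
\kappa_J=\max_{i\notin J}\Big(\gamma_i-\frac12\sum_{j\in J}a_{ij}\sigma_j\Big)_+,
\]
with $\kappa_I=0$. Let $q^n$ be the radial solution of \eqref{sys} with the same initial values on $J$ and with $c_i=-n$ for $i\notin J$. For each $\kappa>0$ we have $\ind(q^n,\kappa)\geq\ind(q^J,\kappa)$ for large $n$. If moreover $\kappa>\kappa_J$ is regular for $q^J$, then for large $n$ it is regular for $q^n$ and the two indices are equal.
\end{lemma}

\begin{proof}
Let $q^\infty=(q^J,0)$. By \eqref{volt} there are $t_n\to\infty$ with $\sup_{t\leq t_n}|q^n-q^\infty|\to0$. Write $\sqrt{q^n}=f_n+g_n$, with $f_n$ supported in $\{t\leq t_n\}$ and $g_n$ in $\{t>t_n\}$. Then $f_n\to\sqrt{q^\infty}$ uniformly. Thus the compression $f_nAG_\kappa f_n$ converges in norm to the operator of $q^J$, extended by zero. The first assertion follows from the min-max principle.

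The multiplication operators $g_n$ are uniformly bounded and tend to zero strongly, and $G_\kappa\sqrt{q^\infty}$ is compact. Hence $\|g_nAG_\kappa f_n\|\to0$. It remains to show that
\begin{equation}\label{outer}
\limsup_{n\to\infty}\|g_nAG_\kappa g_n\|<1\quad\mbox{if }\kappa>\kappa_J.
\end{equation}
Fix $\kappa'\in(\kappa_J,\kappa)$. There are $t_0$ and $\delta>0$ such that $m^n(t_0)-2\gamma+2\kappa'\geq\delta$ for large $n$. For the components outside $J$ this follows from the definition of $\kappa_J$, and for those in $J$ from Lemma \ref{lemfam}. Since $m^n$ is increasing and uniformly bounded, the field $\psi=\psi_{\kappa'}$ of $q^n$ satisfies $\delta e^{-\kappa't}\leq\psi\leq Ce^{-\kappa't}$ on $[t_0,\infty)$. As $q^n\leq C$, there is $\delta'>0$ independent of $n$ with
\[
-\psi''+\kappa^2\psi=A(q^n\psi)+(\kappa^2-\kappa'^2)\psi\geq(1+\delta')A(q^n\psi)\quad\mbox{on }[t_0,\infty).
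\]
Let $G^D$ be the Dirichlet Green operator of $-\partial_t^2+\kappa^2$ on $(t_0,\infty)$. Then $G^DA(q^n\psi)\leq\psi/(1+\delta')$, and Schur's test gives $\|g_nAG^Dg_n\|\leq1/(1+\delta')$. The kernel of $G_\kappa-G^D$ is $e^{-\kappa(t+t'-2t_0)}/(2\kappa)$, whose norm on $L^2(t_n,\infty)$ tends to zero. This proves \eqref{outer}.
\end{proof}

Condition \eqref{C} appears at low frequencies.

\begin{lemma}\label{lemlow}
Let $q$ be a radial solution with $\beta=0$. If \eqref{C} fails, then $\ind(q,\kappa)\geq2$ for all small $\kappa>0$.
\end{lemma}

\begin{proof}
It suffices to find a plane on which
\[
Q_\kappa(f)=\int\langle f,AG_\kappa f\rangle-\sum_i\int\frac{f_i^2}{q_i}
\]
is positive definite. We use the expansion
\[
\frac{e^{-\kappa|t|}}{2\kappa}=\frac1{2\kappa}-\frac{|t|}2+\frac{\kappa t^2}4+O(\kappa^2|t|^3).
\]
Let $Q_0$ be the bilinear form obtained on replacing the kernel of $G_\kappa$ by $-|t|/2$. Since $-\frac12|t|*q'=\frac12\sigma-M$ and $q'/q=2-AM$, we have
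\[
Q_0(q',g)=\Big\langle\int g,\ \tfrac12A\sigma-2\Big\rangle,\qquad\mbox{and so}\quad Q_0(q',q')=0.
\]
Also $\iint(t-t')^2\langle q'(t),Aq'(t')\rangle=-2\langle\sigma,A\sigma\rangle$. Summing the first equation of \eqref{ode} over $i$ and integrating gives $\langle\sigma,A\sigma\rangle=4\sum_i\sigma_i$.

Given $(\omega,\alpha)\in\R^N\times\R$, put $\zeta=\omega-\alpha\sigma$, $g_i=\zeta_iq_i/\sigma_i$ and $f=\alpha q'+\kappa g$. Uniformly for bounded $(\omega,\alpha)$,
\begin{align*}
\kappa^{-1}Q_\kappa(f)&=\tfrac12\langle\zeta,A\zeta\rangle+\alpha\langle\zeta,A\sigma-4\rangle-\tfrac12\alpha^2\langle\sigma,A\sigma\rangle+O(\kappa)\\
&=\tfrac12\langle\omega,A\omega\rangle-4\alpha\sum_i\omega_i+O(\kappa).
\end{align*}
Choose $\omega^0$ with $\sum_i\omega^0_i=0$ and $\langle\omega^0,A\omega^0\rangle>0$. For large $L$, the limiting form is positive definite on the plane spanned by $(\omega^0,0)$ and $((1,\dots,1),-L)$.
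\end{proof}

\section{{\bfseries Non-degeneracy and symmetry breaking}}\label{secsb}

\subsection{Proof of Theorem \ref{thmnd}}
Expand a bounded solution of \eqref{lin} in a Fourier series in $\theta$. The radial part is a multiple of $Z_0$ by Theorem A(d). Since $\psi_\gamma=-r^{1-\gamma}U'(r)$, the theorem reduces to the following claim: {\em if $\phi\not\equiv0$ is a bounded solution of \eqref{mode} with $\kappa>0$, then $\kappa=\gamma$ and $\phi$ is a multiple of $\psi_\gamma$.}

As $\phi=G_\kappa A(q\phi)$, both $\phi$ and $\phi'$ decay exponentially. The function $y=A^{-1}\phi$ satisfies
\begin{equation}\label{yeq}
y''-\kappa^2y+q\,Ay=0.
\end{equation}
The Wronskians $\langle\psi_{\pm\kappa},y'\rangle-\langle\psi_{\pm\kappa}',y\rangle$ are constant. They vanish, because $\psi_{\pm\kappa}$ and its derivative tend to zero as $t\to\pm\infty$. Thus
\[
\langle m-2\gamma\pm2\kappa,\,y'\rangle=\langle m'\mp\kappa(m-2\gamma)-2\kappa^2,\,y\rangle .
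\]
Subtracting these two identities gives the constraint
\begin{equation}\label{constr}
2\sum_iy_i'=\langle2\gamma-m,y\rangle .
\end{equation}

Let $P=\sum_iM_i$ and $p=M/P$. From \eqref{ode},
\begin{equation}\label{poh}
P'=2\gamma P-\tfrac12\langle M,AM\rangle .
\end{equation}
In particular $\sum_iq_i\leq2\gamma P$, so $p$ and $p'$ are bounded. Decompose
\[
y=\xi M+z,\qquad\xi=\frac1P\sum_iy_i,\qquad\sum_iz_i=0 .
\]
Then $z=y-(\sum_iy_i)p$ and $z'$ decay exponentially. By \eqref{poh}, the constraint \eqref{constr} becomes
\begin{equation}\label{xi}
2(\xi'+\gamma\xi)=-\langle p,Az\rangle .
\end{equation}
By \eqref{ode},
\[
(\xi M)''-\kappa^2\xi M+q\,A(\xi M)=(\xi''-\kappa^2\xi)M+2(\xi'+\gamma\xi)q .
\]
Hence, with $h=Az-\langle p,Az\rangle$, equation \eqref{yeq} reads
\begin{equation}\label{zeq}
z''-\kappa^2z+qh+(\xi''-\kappa^2\xi)M=0 .
\end{equation}
We take the scalar product with $h$. We have $\langle h,M\rangle=0$, and the components of $z''-\kappa^2z$ sum to zero. Integration by parts therefore gives
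\[
\sum_i\int_\R q_ih_i^2\dd t=\int_\R\big(\langle z',Az'\rangle+\kappa^2\langle z,Az\rangle\big)\dd t .
\]
The right side is nonpositive by \eqref{C}, so $h=0$. Summing the components of \eqref{zeq} yields $\xi''=\kappa^2\xi$. Then $z''=\kappa^2z$, so $z=0$. Now \eqref{xi} shows that $\xi$ is a nonzero multiple of $e^{-\gamma t}$. Thus $\kappa=\gamma$, and $\phi=\xi m$ is a multiple of $\psi_\gamma$. \qed

\subsection{A bifurcation criterion}
We use the following theorem of Fitzpatrick, Pejsachowicz and Recht \cite{FPR99}, in the form given in \cite{PW13}. Let $F_\tau$, $\tau\in[0,1]$, be a continuous family of $C^2$ functionals on a separable Hilbert space, with $F_\tau'(0)=0$. Suppose that the Hessians $F''_\tau(0)$ are Fredholm, are invertible for $\tau=0,1$, and have nonzero spectral flow. Then there are $\tau_n\in[0,1]$ and $v_n\to0$ with $v_n\neq0$ and $F_{\tau_n}'(v_n)=0$.

\begin{lemma}\label{lembif}
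Assume \eqref{Hp}, and fix the exponents and an integer $k\geq1$. Let $q^0,q^1$ be radial solutions for which $k,2k,3k,\dots$ are regular, and suppose that
\[
\sum_{l\geq1}\ind(q^0,lk)\neq\sum_{l\geq1}\ind(q^1,lk).
\]
Then \eqref{sys} has a nonradial solution and a degenerate radial solution.
\end{lemma}

\begin{proof}
Join the two initial values by a segment, and let $q=q^\tau$ be the corresponding path of radial solutions. For some $l$, an eigenvalue of $T_{lk}$ passes through $1$ along the path. This gives a degenerate radial solution.

We work on the cylinder $\R\times\mathbb S^1$ with the measure $\mathrm dt\dd\theta/2\pi$. Let $X$ be the space of $\R^N$-valued functions with finite Dirichlet integral which are even and $2\pi/k$-periodic in $\theta$, taken modulo constants. By conformal invariance it is a closed subspace of $H^1(\mathbb S^2;\R^N)/\R^N$. Define
\[
F_\tau(v)=\frac12\int\langle\nabla v,A^{-1}\nabla v\rangle+\int\langle q,v\rangle-\sum_i\sigma_i\log\int q_ie^{v_i}.
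\]
By Lemma \ref{lemfam}, the weights $q$ define a continuous path of densities in $L^s(\mathbb S^2)$ for some $s>1$. The Moser--Trudinger inequality shows that $F_\tau$ is a continuous family of $C^2$ functionals, and $F_\tau'(0)=0$. Normalize a critical point by $\int q_ie^{v_i}=\sigma_i$. By symmetric criticality it solves $-\Delta v=A(qe^v-q)$ on $\mathbb S^2$, and so it is continuous there. Then $U+v$ solves \eqref{sys}.

To remove the dilations, fix $\chi\in C_c^\infty(\R)$ with $\chi\geq0$ and $\chi\not\equiv0$. Put
\[
\ell(v)=\int\chi(t)\,\partial_tv_1,\qquad X_0=\ker\ell .
\]
The function $Z_0=2\gamma-m$ belongs to $X$. Since $Z_0'=-Aq$, we have $\ell(Z_0)\leq-c<0$ along the path. Let $v$ be a critical point of $F_\tau|_{X_0}$, so that $F_\tau'(v)=\lambda\ell$ for some $\lambda$. Then $v$ is bounded and $\Delta v$ is square integrable on the cylinder, so $v_t\in X$. Using $qZ_0=q'$, we find
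\[
F_\tau'(v)[v_t+Z_0]=\frac12\int\partial_t\langle\nabla v,A^{-1}\nabla v\rangle+\sum_i\int q_i'-\sum_i\int\partial_t(q_ie^{v_i})=0 .
\]
As $|\ell(v_t)|\leq C\|v\|_X$, it follows that $\lambda=0$ when $v$ is small. So small critical points of $F_\tau|_{X_0}$ give solutions of \eqref{sys}.

The Hessian at $0$ is
\[
B_\tau(v,v)=\int\langle\nabla v,A^{-1}\nabla v\rangle-\sum_i\Big[\int q_iv_i^2-\frac1{\sigma_i}\Big(\int q_iv_i\Big)^2\Big].
\]
It is a compact perturbation of an invertible form on $X$, hence Fredholm on $X_0$. It splits according to the Fourier modes.

On the radial part of $X_0$ it is invertible for every $\tau$. Indeed, let $v\in X_0$ be radial with $B_\tau(v,\cdot)=\lambda\ell$. Since $B_\tau(v,Z_0)=0$, we get $\lambda=0$. After the normalization $\int q_iv_i=0$, the function $v$ is a bounded radial solution of \eqref{lin}. By Theorem A(d) it is a multiple of $Z_0$, and $\ell(v)=0$ forces $v=0$. The inverse function theorem now shows that, uniformly in $\tau$, the only small radial critical point in $X_0$ is $0$.

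On the sum of the nonzero modes the Hessian has the form $L-K_\tau$. Here $L$ is fixed and invertible, and $K_\tau$ is the compact positive operator of the form $\sum_i\int q_iv_i^2$. For $0<\eta\leq1$, the kernel of $L-\eta K_\tau$ corresponds to the eigenspaces of the operators $T_{lk}$ for the eigenvalue $1/\eta$. The crossing form $-K_\tau$ is negative definite on this kernel. For $\tau=0,1$, the path $\eta\mapsto L-\eta K_\tau$ on $[0,1]$ therefore has spectral flow $-\sum_l\ind(q^\tau,lk)$. By homotopy invariance, the spectral flow of $\tau\mapsto L-K_\tau$ is the difference of these two numbers, which is nonzero. The bifurcation theorem provides arbitrarily small nonzero critical points in $X_0$, and they are nonradial.
\end{proof}

\subsection{Proof of Theorem \ref{thmsb}}
We first take $\beta=0$. We look for $\kappa_1\in(0,1)$ and radial solutions $q^0,q^1$ such that
\begin{equation}\label{goal}
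\kappa_1\mbox{ is regular for }q^0,\qquad\ind(q^0,\kappa_1)=1,\qquad\ind(q^1,\kappa_1)\geq2 .
\end{equation}
Choose $j$ with $a_{jj}$ minimal, then $i\neq j$ with $a_{ij}$ minimal, and set $a=a_{ij}/a_{jj}$. For the $j$-th bubble we have $\kappa_{\{j\}}=(1-2a)_+$. So Lemma \ref{lemext} provides $q^0$ for any prescribed $\kappa_1\in((1-2a)_+,1)$.

{\em Case $a\geq1$.} Take any radial solution $q^1$, and choose $\kappa_1$ small according to Lemma \ref{lemlow}.

{\em Case $0<a<1$.} Since $a_{ij}<a_{jj}\leq a_{ii}$, the subsystem $\{i,j\}$ has a solution of the form \eqref{bub}, with
\[
(p_i,p_j)=\frac{(a_{jj}-a_{ij},\ a_{ii}-a_{ij})}{a_{ii}a_{jj}-a_{ij}^2}.
\]
The eigenvalues of the associated matrix are $1$ and
\[
d=\frac{(a_{ii}-a_{ij})(a_{jj}-a_{ij})}{a_{ii}a_{jj}-a_{ij}^2}\in(0,1).
\]
This expression increases with $a_{ii}$, so $2d\geq2\frac{1-a}{1+a}>(1-2a)(2-2a)$. Hence the number $s$ in \eqref{PT} satisfies $(1-2a)_+<s<1$. Take $\kappa_1\in((1-2a)_+,s)$. The subsystem has index $2$ at $\kappa_1$, and Lemma \ref{lemext} gives $q^1$.

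{\em Case $a=0$.} Take any radial solution $q^0$. By Lemma \ref{lemtop}, every $\kappa_1<1$ close to $1$ is regular for $q^0$, with index $1$. The $i$-th and $j$-th bubbles together solve the subsystem $\{i,j\}$, with index $2$ at $\kappa_1$. Again Lemma \ref{lemext} gives $q^1$.

This proves \eqref{goal}. By continuity, the two indices differ on a neighborhood of $\kappa_1$. Let $D\subset(0,1]$ be the set of values which are not regular for $q^0$ or for $q^1$. The operator $T_\kappa$ is analytic in $\{\operatorname{Re}\kappa>0\}$, so $D$ is locally finite in $(0,\infty)$ by the analytic Fredholm theorem. Both indices are locally constant outside $D$. Put
\[
\kappa_0=\sup\{\kappa\notin D:\ \ind(q^0,\kappa)\neq\ind(q^1,\kappa)\}\in(0,1].
\]
There is a nonempty open interval $E\subset(\kappa_0/2,\kappa_0)$ on which the indices differ, and such that $l\kappa\notin D$ for all $\kappa\in E$ and all integers $l\geq1$. For $l\geq2$ the indices at $l\kappa$ agree, since $l\kappa>\kappa_0$.

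If $\gamma>1/|E|$, there is an integer $k$ with $k/\gamma\in E$. By \eqref{scal}, Lemma \ref{lembif} applies to $q^0_\gamma$ and $q^1_\gamma$. \qed

\subsection{Proof of Corollary \ref{cor}}
Suppose first that $\gamma$ is an integer, and let $U$ be a radial solution with exponent $0$. In complex notation, $U(x^\gamma-1)+2\log\gamma$ is a nonradial solution.

Otherwise, let $k$ be the largest integer below $s(a)\gamma$. Since $s(a)\gamma\neq2$, no multiple of $k$ equals $s(a)\gamma$, and none equals $\gamma$. Let $q^1$ be the solution \eqref{bub} with $p_1=p_2=1/(1+a)$. Its eigenvalues are $d=1$ and $d=(1-a)/(1+a)$, and the latter gives $s=s(a)$. Apply Lemma \ref{lemext} to the first bubble, for which $\kappa_{\{1\}}=(1-2a)_+\gamma<k$. Together with Lemma \ref{lemtop}, this gives a solution $q^0$ for which all $lk$ are regular, with index $1$ if $lk<\gamma$ and $0$ if $lk>\gamma$. The index sum of $q^1$ exceeds that of $q^0$ by one, so Lemma \ref{lembif} applies. \qed

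\section{{\bfseries Symmetry for small exponents}}\label{secsym}

In the next two lemmas all entries of $A$ are positive and $\beta\in[0,1]^N$. For a solution $u$ we put $\rho_i=|x|^{\beta_i}e^{u_i}$ and $\mathrm d\mu_i=\rho_i\dd x/2\pi$. By Theorem A(a),
\begin{equation}\label{grad}
\nabla\log\rho_i=\beta_i\frac x{|x|^2}+\nabla u_i,\qquad\nabla u_i(x)=-\sum_ja_{ij}\int\frac{x-y}{|x-y|^2}\dd\mu_j(y).
\end{equation}
Let $Y$ be a smooth vector field with bounded gradient, and put
\[
K_Y(x,y)=\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}.
\]
Integrating $\sum_i\operatorname{div}(\rho_iY)$ and symmetrizing, as in \cite{SS01}, we obtain
\begin{equation}\label{stat}
\sum_i\int\Big(\operatorname{div}Y+\beta_i\frac{Y\cdot x}{|x|^2}\Big)\dd\mu_i=\frac12\sum_{i,j}a_{ij}\iint K_Y\dd\mu_i\dd\mu_j .
\end{equation}
The choice $Y=x$ gives $\Lambda_I(\sigma)=0$, so the masses are bounded in terms of $A$. Constant fields give the translation identity
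\begin{equation}\label{KW}
\sum_i\beta_i\int\frac x{|x|^2}\dd\mu_i=0 .
\end{equation}

We first describe the possible limits as the exponents tend to zero.

\begin{lemma}\label{lemlim}
Let $u^n$ be solutions with $\beta^n\geq0$ and $\beta^n\to0$. Along a subsequence, $\mu^n$ converges vaguely to a finite measure $\mu$ with a finite set $S$ of atoms. Put
\[
V_i(x)=\sum_ja_{ij}\int\log\frac{1+|y|}{|x-y|}\dd\mu_j(y).
\]
The densities $\rho^n$ are uniformly bounded on compact subsets of $\R^2\setminus S$. They converge in $C^1_{\rm loc}(\R^2\setminus(S\cup\{0\}))$ to $\rho_i=c_ie^{V_i}$, with constants $c_i\geq0$, and $\rho=O(|x|^{-2-\delta})$ at infinity for some $\delta\in(0,1)$. If $Y\in C_c^\infty$ is locally constant near $S$, then
\begin{equation}\label{stat0}
\sum_i\int\operatorname{div}Y\dd\mu_i=\frac12\sum_{i,j}a_{ij}\iint K_Y\dd\mu_i\dd\mu_j,
\end{equation}
where $K_Y=0$ on the diagonal.
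\end{lemma}

\begin{proof}
We use the argument of Brezis and Merle \cite{BM91}. Suppose that $A\mu^n(B_{2r})\leq1/2$ for some ball $B_{2r}$, and set
\[
W_i(x)=\sum_ja_{ij}\int_{B_{2r}}\log\frac{4r}{|x-y|}\dd\mu_j^n(y)\geq0,\qquad x\in B_{2r}.
\]
By Jensen's inequality, $e^{W_i}$ is bounded in $L^2(B_{2r})$. The function $\log\rho^n_i-W_i$ is subharmonic. Hence $\rho_i^ne^{-W_i}$ is subharmonic with bounded integral, and it is bounded on $B_{3r/2}$. So $\rho^n$ is bounded in $L^2(B_{3r/2})$. It follows that $W$, and then $\rho^n$, are bounded on $B_r$ by a constant depending only on $A$ and $r$.

Thus $\rho^n$ is locally bounded outside the finite set of points where some component of $A\mu(\{x\})$ is at least $1/2$, and this set is $S$. By \eqref{grad}, $\nabla u^n\to\nabla V$ locally uniformly outside $S$. The convergence of $\rho^n$ follows, since $\R^2\setminus(S\cup\{0\})$ is connected.

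The same local estimate shows that $\rho$ is bounded near infinity. Fatou's lemma then gives $V_i\leq(-(A\mu(\R^2))_i+o(1))\log|x|$. On the other hand, $V_i\geq-(A\mu(\R^2))_i\log(1+|x|)$. If $c_i>0$, the integrability of $\rho_i$ forces $(A\mu(\R^2))_i>2$. This proves the decay.

By \eqref{KW}, we may replace $Y$ by $Y-Y(0)$ in the terms of \eqref{stat} that contain $\beta^n_i$. These terms therefore tend to zero. The kernel $K_Y$ is bounded, vanishes at infinity in $\R^4$, and is continuous outside a null set for $\mu_i\otimes\mu_j$. Hence \eqref{stat0} follows.
\end{proof}

\begin{lemma}\label{lemrad}
If $\mu\neq0$ in Lemma \ref{lemlim}, then $\mu$ is radial about a point $p$, and $S\subset\{p\}$. If $H$ is an open half-plane containing $p$, and $\tilde\mu$ is the reflection of $\mu$ in $\partial H$, then $\mu-\tilde\mu$ is nonnegative and nonzero on $H$.
\end{lemma}

\begin{proof}
We move planes in integral form, as in \cite{CLO06}, and use \eqref{stat0} when a plane meets an atom. Choose coordinates in which the points of $S$ have distinct first coordinates. This excludes only finitely many directions. Let $\lambda_*=\max_Sx_1$, with $\lambda_*=-\infty$ if $S=\emptyset$. Let $x^\lambda$ and $\mu^\lambda$ denote reflections in the boundary of $H_\lambda=\{x_1>\lambda\}$. On $H_\lambda$,
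\begin{equation}\label{rep}
w_i^\lambda(x):=V_i(x)-V_i(x^\lambda)=\sum_ja_{ij}\int_{H_\lambda}\log\frac{|x-y^\lambda|}{|x-y|}\dd(\mu_j-\mu_j^\lambda)(y).
\end{equation}

{\em Step 1: moving the plane.} Let $\lambda\geq\lambda_1>\lambda_*$. On $H_\lambda$ we have
\[
(\mu_j-\mu_j^\lambda)^+\leq C(1+|y|)^{-2-\delta}(w_j^\lambda)^+\dd y .
\]
The kernel in \eqref{rep} is positive and at most $C((1+|y|)/|x-y|)^{\delta/2}$. The constants depend on $\lambda_1$ but not on $\lambda$. In particular $(w^\lambda)^+$ is bounded. Let $E_\lambda\subset H_\lambda$ be the set where some $w_j^\lambda$ is positive. The Cauchy--Schwarz inequality gives
\[
\|(w^\lambda)^+\|_\infty\leq C\|(w^\lambda)^+\|_\infty\Big(\int_{E_\lambda}(1+|y|)^{-2-\delta/2}\dd y\Big)^{1/2}.
\]
So $w^\lambda\leq0$ whenever the last integral is small, and in particular for large $\lambda$.

Let $\lambda_0$ be the infimum of those $\lambda>\lambda_*$ such that $w^{\lambda'}\leq0$ for all $\lambda'\geq\lambda$. Then $\mu\leq\mu^\lambda$ on $H_\lambda$ for all $\lambda\geq\lambda_0$. Since $\mu$ is finite and nonzero, $\lambda_0>-\infty$.

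We claim that $\mu=\mu^{\lambda_0}$. Suppose not. By \eqref{rep}, all components of $w^{\lambda_0}$ are negative on $H_{\lambda_0}$. If $\lambda_0>\lambda_*$, the indicator function of $E_\lambda$ tends to zero almost everywhere as $\lambda\uparrow\lambda_0$. This contradicts the definition of $\lambda_0$. Hence $\lambda_0=\lambda_*$.

{\em Step 2: the plane cannot stop at an atom.} Translate so that $\lambda_0=0$ and the atom on $\partial H_0$ is the origin. The measure $\nu=\mu^0-\mu$ is odd in $x_1$, nonnegative and nonzero on $H_0$, and has no atom at $0$. We first show that
\begin{equation}\label{nuint}
\int\frac{\mathrm d|\nu|(y)}{|y|}<\infty .
\end{equation}
Write $V_j=-\alpha_j\log|x|+R_j$, where $\alpha_j=(A\mu(\{0\}))_j$. Near $0$, the function $R_j$ is the potential of a measure without atoms. So it is bounded below, and Jensen's inequality shows that $e^{R_j}$ is integrable to every power on small balls. Hence $\alpha_j<2$ whenever $c_j>0$, and $\rho\in L^s$ near $0$ for some $s>1$. It follows that $R$ is continuous at $0$.

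Thus $w=w^0$ is bounded near $0$, and $|\nu|\leq C|y|^{-\alpha}|w|\dd y$ there for some $\alpha<2$. We may assume that $1/(2-\alpha)$ is not an integer. Suppose that $|w|\leq C|x|^\vartheta$ near $0$, where $\vartheta\geq0$ and $\vartheta+2-\alpha<1$. Then \eqref{rep} and scaling give
\[
|w(x)|\leq C|x|+C\int_{\R^2}\log\Big(1+\frac{2|x|}{|x-y|}\Big)|y|^{\vartheta-\alpha}\dd y\leq C|x|^{\vartheta+2-\alpha}.
\]
Starting from $\vartheta=0$, we reach $\vartheta+2-\alpha>1$ in finitely many steps. This proves \eqref{nuint}.

Take $Y=\chi(|x|/r)e_1$, where $\chi$ is a smooth cutoff which equals $1$ near $0$ and vanishes on $[1,\infty)$. For small $r$, identity \eqref{stat0} holds for $\mu$ and, by reflection, for $\mu^0$. Subtracting the two gives
\[
\sum_i\int\operatorname{div}Y\dd\nu_i=\frac12\sum_{i,j}a_{ij}\iint K_Y(x,y)\dd(\mu_i+\mu_i^0)(x)\dd\nu_j(y).
\]
Both $|\operatorname{div}Y(y)|$ and $|K_Y(x,y)|$ are at most $C/|y|$, uniformly in $r$. Let $y\neq0$ and $r\to0$. Then $\operatorname{div}Y(y)\to0$, $K_Y(0,y)\to-y_1/|y|^2$, and $K_Y(x,y)\to0$ for $x\neq0$. By \eqref{nuint} and dominated convergence,
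\[
\sum_{i,j}a_{ij}\,\mu_i(\{0\})\int\frac{y_1}{|y|^2}\dd\nu_j(y)=0 .
\]
But all terms are nonnegative and at least one is positive. This contradiction proves the claim.

{\em Step 3: conclusion.} There are no atoms in $H_{\lambda_0}$, so by symmetry $S\subset\partial H_{\lambda_0}$. Hence $S$ has at most one point, and the argument applies to every direction. The group of isometries preserving the finite measure $\mu$ is compact, so it fixes a point $p$. Every axis of symmetry passes through $p$. Therefore $\mu$ is radial about $p$, and $S\subset\{p\}$. The last assertion is the inequality $\mu\leq\mu^\lambda$ on $H_\lambda$ for $\lambda>\lambda_0$, together with $\mu\neq\mu^\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thmsmall}: symmetry}
Let all entries of $A$ be positive. The case $\beta\leq0$ is Theorem A(c). Suppose that there are nonradial solutions $u^n$ with $\beta^n\geq0$, $\beta^n\neq0$ and $\beta^n\to0$. We pass to subsequences when needed. Write $H=\{x_1>0\}$ and $\tilde x=(-x_1,x_2)$, and put
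\[
w^n(x)=u^n(x)-u^n(\tilde x).
\]
We will show that, after a rotation, $w^n$ is nonnegative on $H$ and positive near the origin. This will contradict \eqref{KW}.

{\em Step 1: normalization.} Dilate so that $\max_i\max_x\rho_i^n=1$, and let $x_n$ be a maximum point. By \eqref{grad}, $|\nabla u^n|\leq C$. Hence one density is bounded below on $\{x\in B_1(x_n):|x|\geq|x_n|\}$, and $\sum_i\mu^n_i(B_1(x_n))\geq c>0$. Shrink the plane by the factor $\max\{1,|x_n|\}$, so that
\begin{equation}\label{core}
\sum_i\mu_i^n(B_2)\geq c .
\end{equation}
The limit $\mu$ is nonzero, so it is radial about a point $p$. If the points $x_n$ were bounded, the densities remain uniformly bounded. If $|x_n|\to\infty$, then $\mu$ has an atom on the unit circle. So either $p\neq0$, or $p=0$ and the densities $\rho^n$ are uniformly bounded.

{\em Step 2: a maximum principle outside a fixed ball.} In the coordinates $(t,\theta)$, let $q^n=|x|^2\rho^n$, let $\bar q^n(t)$ be its angular mean, and let $m^n(t)=A\mu^n(B_{e^t})$. Then $(m^n)'=A\bar q^n$. Put
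\[
\omega_n(t)=\sup_\theta|q^n-\bar q^n|+\big|(\bar q^n)'+(m^n-2)\bar q^n\big| .
\]
We claim that $\omega_n(t_n)\to0$ whenever $t_n\to\infty$, along any subsequence. Indeed, shrink the plane by the factor $e^{t_n}$. By \eqref{core}, any limit has an atom at the origin. By Lemma \ref{lemrad} it is radial about the origin and has no other atom. The densities converge in $C^1$ near the unit circle, and the limit satisfies $q'=(2-m)q$ by Newton's theorem. This proves the claim. Thus, for every $\eta>0$, there is $R\geq2$ such that $\omega_n\leq\eta$ on $[\log R,\infty)$ for all large $n$.

By \eqref{core} and the positivity of all $a_{ij}$, we have $m^n\geq m_0>0$ for $t\geq\log2$. Fix $\kappa\in(0,1)$ with $2(1-\kappa)\leq m_0/2$, and set
\[
\psi=e^{-\kappa t}(m^n-2+2\kappa),\qquad\Psi=\psi\cos\theta .
\]
Then $\frac12m_0e^{-\kappa t}\leq\psi\leq Ce^{-\kappa t}$. As for \eqref{psi},
\[
\psi''-\kappa^2\psi+A(\bar q^n\psi)=e^{-\kappa t}A\big((\bar q^n)'+(m^n-2)\bar q^n\big).
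\]
The function $w^n$ satisfies $\mathcal Lw^n=0$, where $\mathcal Lv=-v_{tt}-v_{\theta\theta}-A(bv)$ and $b_i$ lies between $q^n_i(x)$ and $q_i^n(\tilde x)$. In particular $0<b\leq\bar q^n+\eta$ for $t\geq\log R$. Hence, on $H\setminus B_R$,
\[
\mathcal L\Psi\geq\big(\tfrac12(1-\kappa^2)m_0-C\eta\big)e^{-\kappa t}\cos\theta .
\]
We fix $\eta$ so that the bracket is positive, and then fix $R$. These choices do not depend on the orientation of the axes. We claim that, for $\tau\geq0$ and either sign,
\begin{equation}\label{MP}
\pm w^n+\tau\Psi\geq0\mbox{ on }H\cap\partial B_R\quad\Longrightarrow\quad\pm w^n+\tau\Psi\geq0\mbox{ in }H\setminus B_R .
\end{equation}

To prove this, fix $n$. By Theorem A(a), both $b$ and $w^n/\cos\theta$ tend to zero as $t\to\infty$. Hence $\Psi_\epsilon=\Psi+\epsilon\cos\theta$ also satisfies $\mathcal L\Psi_\epsilon>0$ for small $\epsilon>0$. Let $\tau'$ be the least number in $[\tau,\infty)$ such that $z=\pm w^n+\tau'\Psi_\epsilon\geq0$ in $H\setminus B_R$. Suppose that $\tau'>\tau$. Then each component of $z$ is strictly superharmonic, and $z/\cos\theta$ is bounded away from zero on $\partial B_R$ and near infinity. By the strong maximum principle and Hopf's lemma, $z/\cos\theta$ has a positive lower bound. This contradicts the minimality of $\tau'$. So $\tau'=\tau$, and \eqref{MP} follows as $\epsilon\to0$.

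{\em Step 3: positivity in the half-disc.} Let
\[
G(x,y)=\log\frac{|x-\tilde y|}{|x-y|},\qquad K(x,y)=\frac{G(x,y)}{x_1}.
\]
The kernel $K$ extends continuously to $x_1=0$, $x\neq y$. For $x\in\overline H$ and $y\in H$ it satisfies $0<K\leq2/|x-y|$. We have
\begin{equation}\label{repn}
\frac{w_i^n(x)}{x_1}=\sum_ja_{ij}\int_HK(x,y)\dd(\mu_j^n-\tilde\mu_j^n)(y).
\end{equation}
We claim that, after suitable rotations, $w^n>0$ on $H\cap\overline{B_R}$ for large $n$.

Suppose first that $p\neq0$, and rotate so that $p\in H$. Let $x^n\to x$ in $\overline H\cap\overline{B_R}$. The measures $\tilde\mu^n$ have bounded mass and locally bounded densities on $\overline H$. Hence
\[
\int_HK(x^n,\cdot)\dd\tilde\mu^n_j\to\int_HK(x,\cdot)\dd\tilde\mu_j<\infty .
\]
By lower semicontinuity, $\liminf\int_HK(x^n,\cdot)\dd\mu^n_j\geq\int_HK(x,\cdot)\dd\mu_j$. By Lemma \ref{lemrad}, $\mu-\tilde\mu$ is nonnegative and nonzero on $H$. So the lower limit of \eqref{repn} at $x^n$ is positive for every $i$, which proves the claim in this case.

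Now let $p=0$. Since $u^n$ is not radial, we can rotate it so that $w^n\not\equiv0$. This does not change $\mu$. Put
\[
D_n=\max_i\sup_{H\cap\overline{B_R}}\frac{|w^n_i|}{x_1}.
\]
By \eqref{MP}, $D_n>0$ and $\phi^n=w^n/D_n$ is uniformly bounded on $H$. Let $\phi$ be a weak-$*$ limit. We have $\rho^n-\tilde\rho^n=\hat\rho^nw^n$, with $\hat\rho^n$ between $\rho^n$ and its reflection $\tilde\rho^n$. Thus $\hat\rho^n$ is bounded in $L^1\cap L^\infty$ and converges to $\rho$ almost everywhere. By \eqref{repn},
\begin{equation}\label{unif}
\frac{\phi_i^n(x)}{x_1}\to\sum_ja_{ij}\int_HK(x,y)\phi_j(y)\dd\mu_j(y)\quad\mbox{uniformly on }\overline H\cap\overline{B_R}.
\end{equation}
So $\phi\not\equiv0$ and $\phi=\mathcal G\phi$, where $(\mathcal G\phi)_i=\sum_ja_{ij}\int_HG(\cdot,y)\phi_j\dd\mu_j$.

The function $\phi^0=-\partial_1V=x_1|x|^{-2}A\mu(B_{|x|})$ is bounded, odd in $x_1$, and positive on $H$. It solves $-\Delta\phi^0=A(\rho\phi^0)$, so $\phi^0=\mathcal G\phi^0$ by Liouville's theorem. By the symmetry of $A$ and $G$,
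\[
\sum_i\int_H\phi_i^0|\phi_i|\dd\mu_i\leq\sum_i\int_H\phi_i^0(\mathcal G|\phi|)_i\dd\mu_i=\sum_j\int_H\phi_j^0|\phi_j|\dd\mu_j .
\]
Thus equality holds. This forces all $\phi_j$ with $\mu_j\neq0$ to have one and the same sign on $H$, and they do not all vanish. After a rotation by $\pi$ we may assume that they are nonnegative. The limit in \eqref{unif} is then positive on $\overline H\cap\overline{B_R}$ for every $i$, and the claim follows.

{\em Step 4: conclusion.} By Step 3 and \eqref{MP} with $\tau=0$, every component of $w^n$ is nonnegative on $H$ and positive on $H\cap B_R$. Since $\beta^n\geq0$ and $\beta^n\neq0$,
\[
\sum_i\beta_i^n\int_{\R^2}\frac{x_1}{|x|^2}\dd\mu_i^n=\sum_i\beta^n_i\int_H\frac{x_1}{|x|^2}\dd(\mu_i^n-\tilde\mu_i^n)>0 .
\]
This contradicts \eqref{KW}. \qed

\subsection{Proof of Theorem \ref{thmsmall}: symmetry breaking}
In both cases we apply Lemma \ref{lembif} with $k=1$, and we take $\varepsilon<2$. By Lemma \ref{lemtop}, if $\kappa$ is regular with index $0$, then so is every larger value. It is therefore enough to examine $\kappa=1$ and $\kappa=2$.

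Suppose that all entries of $A$ are positive and that $\beta_j<0<\beta_l$ for some $j,l$. For the $j$-th bubble,
\[
\kappa_{\{j\}}=\max_{i\neq j}\Big(\gamma_i-\frac{2a_{ij}\gamma_j}{a_{jj}}\Big)_+<1
\]
if $\varepsilon$ is small in terms of $A$. The same holds for the $l$-th bubble. Since $\gamma_j<1<\gamma_l<2$, Lemma \ref{lemext} gives two radial solutions for which all positive integers are regular, with index sums $0$ and $1$. Hence there is a nonradial solution. This completes the proof of (i).

Now suppose that $a_{jl}=0$ for some $j\neq l$, and let $\beta\in(0,\varepsilon)^N$. Consider first the radial solution $q^0$ with $c=0$. When $\beta=0$, Lemma \ref{lemtop} shows that the second eigenvalue of $T_1$ and the norm of $T_2$ are less than $1$. This persists for small $\varepsilon$, while $\|T_1\|>1$ by the same lemma. So all positive integers are regular for $q^0$, and its index sum is $1$.

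Next, let $J\supset\{j,l\}$ be a maximal set on which all off-diagonal entries of $A$ vanish. The bubbles with indices in $J$ together solve the subsystem $J$. Both $1$ and $2$ are regular for this solution, with indices $|J|$ and $0$. By maximality, each $i\notin J$ has $a_{ii'}>0$ for some $i'\in J$. Hence $\kappa_J<1$ for small $\varepsilon$. Lemma \ref{lemext} gives a radial solution $q^1$ for which all positive integers are regular, with index sum $|J|\geq2$. Lemma \ref{lembif} yields a nonradial solution, which proves (ii). \qed

\begin{thebibliography}{99}

\bibitem{BGG17} L. Battaglia, F. Gladiali and M. Grossi, Nonradial entire solutions for Liouville systems, J. Differential Equations 263 (2017), 5151--5174.

\bibitem{BM91} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.

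\bibitem{CK95} S. Chanillo and M. K.-H. Kiessling, Conformally invariant systems of nonlinear PDE of Liouville type, Geom. Funct. Anal. 5 (1995), 924--947.

\bibitem{CL91} W. Chen and C. Li, Classification of solutions of some nonlinear elliptic equations, Duke Math. J. 63 (1991), 615--622.

\bibitem{CLO06} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{CLZ26} Z. Cheng, H. Li and L. Zhang, Radial symmetry and nondegeneracy for singular Liouville systems with small singular exponents, preprint (2026), arXiv:2611.03456.

\bibitem{CSW97} M. Chipot, I. Shafrir and G. Wolansky, On the solutions of Liouville systems, J. Differential Equations 140 (1997), 59--105.

\bibitem{DEM12} M. del Pino, P. Esposito and M. Musso, Nondegeneracy of entire solutions of a singular Liouville equation, Proc. Amer. Math. Soc. 140 (2012), 581--588.

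\bibitem{FS03} V. Felli and M. Schneider, Perturbation results of critical elliptic equations of Caffarelli--Kohn--Nirenberg type, J. Differential Equations 191 (2003), 121--142.

\bibitem{FPR99} P. M. Fitzpatrick, J. Pejsachowicz and L. Recht, Spectral flow and bifurcation of critical points of strongly-indefinite functionals, Part I, J. Funct. Anal. 162 (1999), 52--95.

\bibitem{GGN13} F. Gladiali, M. Grossi and S. L. N. Neves, Nonradial solutions for the H\'enon equation in $\R^N$, Adv. Math. 249 (2013), 1--36.

\bibitem{LLWY26} H. Li, T. Li, J. Wei and W. Yang, Uniqueness and symmetry breaking for singular $Q$-curvature equations in $\R^n$, preprint (2026), arXiv:2610.11056.

\bibitem{LWY12} C.-S. Lin, J. Wei and D. Ye, Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources, Invent. Math. 190 (2012), 169--207.

\bibitem{LZ10} C.-S. Lin and L. Zhang, Profile of bubbling solutions to a Liouville system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 117--143.

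\bibitem{LZ13} C.-S. Lin and L. Zhang, On Liouville systems at critical parameters, Part 1: One bubble, J. Funct. Anal. 264 (2013), 2584--2636.

\bibitem{LZ14} C.-S. Lin and L. Zhang, Classification of radial solutions to Liouville systems with singularities, Discrete Contin. Dyn. Syst. 34 (2014), 2617--2637.

\bibitem{PW13} J. Pejsachowicz and N. Waterstraat, Bifurcation of critical points for continuous families of $C^2$ functionals of Fredholm type, J. Fixed Point Theory Appl. 13 (2013), 537--560.

\bibitem{PT01} J. Prajapat and G. Tarantello, On a class of elliptic problems in $\R^2$: symmetry and uniqueness results, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 967--985.

\bibitem{SS01} T. Senba and T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, Adv. Differential Equations 6 (2001), 21--50.

\end{thebibliography}

\end{document}
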